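\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\dC{{\mathbb C}}
\def\dD{{\mathbb D}}
\def\dR{{\mathbb R}}
\def\dT{{\mathbb T}}
\def\bE{{\mathbf E}}
\def\bP{{\mathbf P}}
\def\cT{{\mathcal T}}
\def\eps{\varepsilon}

\begin{document}

\title[Radial distribution of zeros of random OPUC]
{Radial distribution of zeros of random orthogonal polynomials on
the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close to the unit circle the zeros of orthogonal
polynomials with random Verblunsky coefficients are. For independent
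coefficients uniformly distributed in a smaller disk, Simon
conjectured in 2004 that on average all but $O(\log^2n)$ zeros of the
$n$th polynomial lie within $e^{-Cn}$ of the circle. We show that
this is false for every $C>0$ and find the true law on all scales.
The mean number of zeros at distance more than $\eps$ from the circle
is asymptotic to $\min\{n,(2\gamma)^{-1}\log(1/\eps)\}$, where
$\gamma$ is the Lyapunov exponent. In particular, the bound
$O(\log^2n)$ of Davies and Simon for $\eps=n^{-K}$ is reduced to the
exact order $\log n$. For coefficients with arbitrary moduli and
random phases, the distance from each individual zero to the circle
is estimated from both sides. For independent coefficients with any
common nondegenerate distribution of compact support in the open
disk, we find the joint limit distribution of the arguments of the
zeros and the logarithms of their distances to the circle. The proofs
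rest on two comparison theorems, valid for every sequence of
Verblunsky coefficients, which relate the zeros to the growth of
solutions of the Szeg\H{o} recurrence on the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the classical theorems of Szeg\H{o} and Verblunsky (see
\cite{S1}), the monic orthogonal polynomials on the unit circle $\dT$
(OPUC) are exactly the solutions of the recurrence
\begin{equation}\label{szego}
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),\qquad
\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)},\qquad \Phi_0=1,
\end{equation}
in which the \emph{Verblunsky coefficients} $\alpha_n$ are arbitrary
points of the open unit disk $\dD$. All zeros of $\Phi_n$ belong to
$\dD$. We number them, with multiplicities, so that
$|z_{n,1}|\le\ldots\le|z_{n,n}|$, and put
\[
N_n(\eps):=\#\{k:\ |z_{n,k}|<1-\eps\}.
\]
The limit distribution of the zeros has been studied since the work
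of Mhaskar and Saff \cite{MS}. For stationary ergodic coefficients
which are not identically zero it exists, and it is a measure $\nu$
on $\dT$ called the \emph{density of zeros}. This was proved by Simon
\cite[Theorem 10.5.19]{S1} under a logarithmic moment condition, and
recently by Zaporozhets \cite{Z} in general. The measure $\nu$ says
nothing about the rate at which the zeros approach the circle.

The question about this rate was raised by B.~Simon in
\cite[Conjecture 2.1]{S2}. Let the $\alpha_n$ be independent and
uniformly distributed in a disk $\{|z|\le a\}$, $0<a<1$. The first
part of the conjecture asserts that for some $C_1,C_2>0$
\begin{equation}\label{conj}
\bE\, N_n(e^{-C_1n})\le C_2\log^2n,
\end{equation}
and the second part that the arguments of the zeros have Poisson
statistics. Simon pointed out that weaker forms of \eqref{conj} would
be of interest as well. Local Poisson statistics were established by
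Stoiciu \cite{St} for paraorthogonal polynomials, and by Davies and
Simon \cite{DS} for $\Phi_n$ itself; we do not deal with that part
here. In the direction of \eqref{conj}, it is proved in \cite{DS}
that for each $K$
\begin{equation}\label{ds}
N_n(n^{-K})=O(\log^2n)\qquad\text{almost surely (a.s.)}.
\end{equation}
For general independent identically distributed (i.i.d.)
coefficients, not identically zero, the bound $N_n(\eps)=O(\log n)$
with $\eps$ fixed is obtained in \cite{Z}. For the special decaying
coefficients that come from the circular ensembles, the joint density
of the zeros was computed by Killip and Kozhan \cite{KK}.

\emph{We show that \eqref{conj} is false, and that in Simon's model}
\begin{equation}\label{law}
\bE\, N_n(\eps)\sim\min\Big\{n,\frac{\log(1/\eps)}{2\gamma}\Big\},
\qquad 2\gamma=-\bE\log(1-|\alpha_0|^2),
\end{equation}
\emph{as $n\to\infty$ and $\eps\to0$ in an arbitrary way. The right
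hand side of \eqref{ds} can be replaced with $O(\log n)$, and the
mean of $N_n(n^{-K})$ has exactly this order.}

Behind \eqref{law} there is a statement about individual zeros which
requires no stationarity. \emph{If the moduli of the coefficients are
arbitrary, and their arguments are independent and uniform, then with
high probability, for all $k$ at once,}
\[
\log\frac1{1-|z_{n,k}|}=L_k+O\big(\sqrt{L_k\log n}+\log n\big),\qquad
L_k=-\sum_{l=n-k}^{n-1}\log(1-|\alpha_l|^2),
\]
\emph{with an absolute constant in the remainder.}

Without rotation invariance the Lyapunov exponent $\gamma(\zeta)$
depends on the point $\zeta\in\dT$. \emph{Our most general limit
theorem states that for i.i.d. coefficients with any nondegenerate
distribution of compact support in $\dD$, almost surely}
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n
h\Big(z_{n,k},\frac1n\log\frac1{1-|z_{n,k}|}\Big)
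=\int_\dT\int_0^1h\big(\zeta,2t\gamma(\zeta)\big)\,dt\,d\nu(\zeta)
\end{equation}
\emph{for all bounded continuous $h$. One half of this relation, an
inequality, holds for all nonzero ergodic coefficients bounded away
from $\dT$.} Thus near $\zeta$ the exponential rates are uniformly
distributed on $[0,2\gamma(\zeta)]$. Two-valued coefficients are
included, and so are the real coefficients of \cite[Figure 2]{S2},
the picture which led to the conjecture.

The closest earlier results concern resonances of the one-dimensional
Anderson model. There the uniform distribution of the logarithms of
the widths was predicted in the physics literature (see \cite{KuS}),
and proved by Klopp \cite{Kl}, together with local Poisson
statistics, for potentials with a regular distribution. Klopp's proof
is based on a detailed description of the localized eigenfunctions.
Our argument is different. The derivative of the Blaschke product
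$\Phi_n/\Phi_n^*$ has modulus on $\dT$ which splits in two ways into
$n$ probability densities, one for each zero, or one for each step of
the Schur algorithm. We compare the two splittings.

The material is arranged as follows. Section 2 contains the facts we
need on transfer matrices, Schur functions and the Poisson kernel. In
Section 3 we prove the two deterministic comparison theorems, the
first of which already rules out \eqref{conj}. Coefficients with
random phases are treated in Section 4, and formula \eqref{main} is
proved in Section 5.

\section{OPUC, the Schur algorithm, and the Poisson kernel}

\subsection{Transfer matrices}
We write $dm$ for the normalized Lebesgue measure on $\dT$, and
\[
P(w,\zeta):=\frac{1-|w|^2}{|\zeta-w|^2},\qquad w\in\dD,\quad
\zeta\in\dT,
\]
for the Poisson kernel. Let $\rho_l:=(1-|\alpha_l|^2)^{1/2}$, and let
$\phi_n:=\Phi_n/(\rho_0\cdots\rho_{n-1})$ be the orthonormal
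polynomials. For $0\le l\le n$ the recurrence \eqref{szego} gives
\[
\begin{pmatrix}\phi_n\\ \phi_n^*\end{pmatrix}
=A_{l,n}\begin{pmatrix}\phi_l\\ \phi_l^*\end{pmatrix},\qquad
A_{l,n}:=A_{n-1}\cdots A_l,\qquad
A_l(z):=\frac1{\rho_l}
\begin{pmatrix}z&-\bar\alpha_l\\-\alpha_lz&1\end{pmatrix}.
\]
For $\zeta\in\dT$ we have $|\phi_l^*(\zeta)|=|\phi_l(\zeta)|$ and
$\zeta^{-1/2}A_l(\zeta)\in SU(1,1)$. Recall that a matrix from
$SU(1,1)$ with the second row $(y,x)$ satisfies $|x|^2-|y|^2=1$, and
that both the matrix and its inverse have norm $|x|+|y|$. In
particular,
\begin{equation}\label{norm}
\|A_l(\zeta)^{\pm1}\|^2=\frac{1+|\alpha_l|}{1-|\alpha_l|}.
\end{equation}
Whenever $|\alpha_l|\le a$ for all $l$, with $0<a<1$, we define
$\kappa>0$ by $e^{2\kappa}=(1+a)/(1-a)$, so that
$\|A_l(\zeta)^{\pm1}\|\le e^\kappa$.

\subsection{Schur functions and truncated CMV matrices}
The Schur parameters $\beta_0,\beta_1,\ldots$ of an analytic function
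$f=f_0:\dD\to\overline\dD$ are defined by
\[
f_j=\frac{\beta_j+zf_{j+1}}{1+\bar\beta_jzf_{j+1}},\qquad
\beta_j=f_j(0),
\]
the process being stopped when $|\beta_j|=1$. It is seen by induction
that the Taylor coefficients of $f$ of order less than $p$ are
universal polynomials in $\beta_0,\ldots,\beta_{p-1}$ and their
conjugates.

The function $b_l:=\phi_l/\phi_l^*$ is a Blaschke product with the
same zeros as $\Phi_l$. By \eqref{szego},
\begin{equation}\label{step}
b_{l+1}=\frac{zb_l-\bar\alpha_l}{1-\alpha_lzb_l},\qquad
\frac{\Phi_{l+1}^*}{\Phi_l^*}=1-\alpha_lzb_l,\qquad
\frac{|\phi_l(\zeta)|^2}{|\phi_{l+1}(\zeta)|^2}
=P\big(\bar\alpha_l,\zeta b_l(\zeta)\big).
\end{equation}
So the Schur parameters of $b_n$ are
$-\bar\alpha_{n-1},\ldots,-\bar\alpha_0,1$, as was observed by
Khrushchev \cite{Kh}.

These facts have an operator meaning. Let $\cT(\{\beta_j\})$ be the
\emph{truncated CMV matrix}, that is, the finite or semi-infinite
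unitary CMV matrix with parameters $\beta_j$ (see \cite[Section
4.2]{S1}) from which the first row and column have been removed.
Arlinski\u\i, Golinski\u\i\ and Tsekanovski\u\i\ \cite{AGT} proved
that it is a completely nonunitary contraction with one-dimensional
defect spaces, and that its characteristic function is the Schur
function $f$ with parameters $\beta_j$. Consequently, if
$f\not\equiv0$, the eigenvalues of $\cT(\{\beta_j\})$ are the zeros
of $f$, multiplicities included. We use this in Corollary
\ref{infinite}.

\subsection{Integrals of the Poisson kernel}
\begin{lemma}\label{poisson}
Let $w\in\dD$, $P=P(w,\cdot)$, $R=(1+|w|)/(1-|w|)$, and
$\ell=-\log(1-|w|^2)$. Then $P\le R$, and
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item $\int\min\{P,t\}\,dm\le2\sqrt{t/R}$ for $t>0$;
\item $\int P\log P\,dm=\ell$;
\item $\int P^{1+s}\,dm\le e^{(s+s^2)\ell}$ for $-1/3\le s\le1/3$.
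\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w\ge0$. For $|\theta|\le\pi$
\[
P(w,e^{i\theta})=\frac{R}{\cos^2(\theta/2)+R^2\sin^2(\theta/2)}
\le\min\Big\{R,\frac{\pi^2}{R\theta^2}\Big\},
\]
and (i) follows from
$\int_0^\infty\min\{t,c\theta^{-2}\}\,d\theta=2\sqrt{ct}$.

The substitution $\zeta=(\eta+w)/(1+w\eta)$ turns $P\,dm(\zeta)$ into
$dm(\eta)$, and $P$ into $e^{\ell}|1+w\eta|^2$. This gives (ii) and,
by Parseval's equality,
\[
\int P^{1+s}\,dm=e^{s\ell}\sum_{j\ge0}\binom sj^2w^{2j}.
\]
If $|s|\le1/3$ and $j\ge1$, then
\[
\binom sj^2\le\frac{s^2}{j^2}\prod_{i=1}^{j-1}\Big(1+\frac1{3i}\Big)^2
\le\frac{s^2}{j^2}\prod_{i=1}^{j-1}\Big(1+\frac1i\Big)=\frac{s^2}j.
\]
Hence the last sum is at most $1+s^2\ell\le e^{s^2\ell}$.
\end{proof}

\section{Zeros of OPUC and the growth of solutions on the circle}

In this section $n\ge1$ and $\alpha_0,\ldots,\alpha_{n-1}\in\dD$ are
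arbitrary. Dropping the index $n$, we put
\[
z_k:=z_{n,k},\qquad P_k:=P(z_k,\cdot),\qquad
R_k:=\frac{1+|z_k|}{1-|z_k|},\qquad 1\le k\le n.
\]
Then $R_1\le\ldots\le R_n$ and $R_k^{-1}\le1-|z_k|\le2R_k^{-1}$. We
also introduce the following functions on $\dT$:
\[
W:=|b_n'|,\qquad X_l:=\frac{|\phi_l|^2}{|\phi_n|^2},\qquad
M_l:=\|A_{l,n}\|^2,\qquad 0\le l\le n-1.
\]

\subsection{Two decompositions of the angular derivative}
The next statement combines a case of Khrushchev's formula \cite{Kh}
with the Christoffel--Darboux formula. Both are known, and we include
the short proof.

\begin{proposition}\label{two}
Let $f_l$ be the Schur function with the parameters
$\alpha_l,\ldots,\alpha_{n-1},0,0,\ldots$, and let $u_l:=zb_lf_l$.
Then $u_l$ is analytic and $|u_l|<1$ in $\overline\dD$, and on $\dT$
\begin{equation}\label{khr}
X_l={\rm Re}\,\frac{1+u_l}{1-u_l}=\frac{1-|u_l|^2}{|1-u_l|^2},\qquad
M_l=\frac{1+|u_l|}{1-|u_l|}.
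\end{equation}
In particular, $\int X_l\,dm=1$ and $X_l\le M_l$. Moreover,
\begin{equation}\label{sum}
\sum_{k=1}^nP_k=W=\sum_{l=0}^{n-1}X_l.
\end{equation}
\end{proposition}

\begin{proof}
Write the second row of $A_{l,n}$ as $(-zC_l,D_l)$, so that $C_n=0$
and $D_n=1$. The equality $A_{l,n}=A_{l+1,n}A_l$ yields
\[
\rho_lC_l=\alpha_lD_{l+1}+zC_{l+1},\qquad
\rho_lD_l=D_{l+1}+\bar\alpha_lzC_{l+1}.
\]
By downward induction, the polynomial $D_l$ has no zeros in
$\overline\dD$, $C_l/D_l=f_l$, and $|f_l|<1$ there. Next,
$\phi_n^*=D_l\phi_l^*(1-u_l)$. On $\dT$ we have $|u_l|=|f_l|$,
$|D_l|^2-|C_l|^2=1$, and $\|A_{l,n}\|=|C_l|+|D_l|$, which proves
\eqref{khr}. Since $u_l(0)=0$, the integral of $X_l$ is $1$.

The first equality in \eqref{sum} is the usual expression for the
derivative of the argument of a Blaschke product. By \eqref{step} and
the chain rule,
$|b_{l+1}'|=P(\bar\alpha_l,\zeta b_l)(1+|b_l'|)$ on $\dT$, that is,
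\[
|\phi_{l+1}|^2|b_{l+1}'|=|\phi_l|^2+|\phi_l|^2|b_l'|.
\]
Summation over $l$ gives the second equality.
\end{proof}

\begin{remark}
The function $W$ is the diagonal of the reproducing kernel of the
model space $H^2\ominus b_nH^2$. The two sums in \eqref{sum} compute
it in the Takenaka--Malmquist basis and in the orthonormal basis
$\{\phi_l/\phi_n^*\}_{l=0}^{n-1}$, respectively.
\end{remark}

\subsection{Bounds for an individual zero}
For $1\le k\le n$ put
\[
U_k(s):=\sum_{l=n-k}^{n-1}\int X_l^{1+s}\,dm,\qquad
V_k(s):=\sum_{l=0}^{n-k}\int X_l^{1-s}\,dm.
\]

\begin{theorem}\label{single}
For $1\le k\le n$ the following inequalities hold:
\begin{align}
R_k&\ge k^{-1}V_k(s)^{-1/s},&&0<s\le1,\label{low}\\
\sum_{j=k}^nR_j^{-1/2}&\ge(16k)^{-1/2}\big(2U_k(s)\big)^{-1/(2s)},
&&s>0.\label{tail}
\end{align}
In particular,
\begin{equation}\label{up}
R_k\le16n^3\big(2U_k(s)\big)^{1/s},\qquad s>0.
\end{equation}
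\end{theorem}

\begin{proof}
Let $F(t):=\int\min\{W,t\}\,dm$. The function $x\mapsto\min\{x,t\}$
is subadditive on $[0,\infty)$, so either decomposition in
\eqref{sum} bounds $F$ from above. Estimating $k-1$ of the terms by
$1$, we get
\begin{equation}\label{F}
F(t)\le k-1+t^sV_k(s),\qquad
F(t)\le k-1+2\sqrt t\,\sum_{j=k}^nR_j^{-1/2}.
\end{equation}
In the first bound $0<s\le1$ and we used
$\min\{x,t\}\le t^sx^{1-s}$; in the second we used Lemma
\ref{poisson}(i).

Since $P_1+\ldots+P_k\le\min\{W,kR_k\}$, we have $F(kR_k)\ge k$. The
first bound in \eqref{F} now gives $(kR_k)^sV_k(s)\ge1$, which is
\eqref{low}.

Next, let $s>0$ and $t:=(2U_k(s))^{1/s}$. As
$\min\{x,t\}\ge x-t^{-s}x^{1+s}$ for $x\ge0$,
\[
F(kt)\ge\sum_{l=n-k}^{n-1}\int\min\{X_l,t\}\,dm
\ge k-t^{-s}U_k(s)=k-\frac12.
\]
Together with the second bound in \eqref{F}, taken at $kt$, this is
\eqref{tail}. Finally, the left hand side of \eqref{tail} is at most
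$nR_k^{-1/2}$, and \eqref{up} follows.
\end{proof}

\begin{corollary}\label{false}
For all Verblunsky coefficients and $1\le k\le n$
\[
1-|z_{n,k}|\ge\frac1{16n^3}\prod_{l=n-k}^{n-1}
\frac{1-|\alpha_l|}{1+|\alpha_l|}.
\]
If $|\alpha_l|\le a<1$ for all $l$, then for every $C>0$
\[
N_n(e^{-Cn})\ge\min\Big\{n,\frac{Cn-\log(16n^3)}{2\kappa}-1\Big\}.
\]
In particular, \eqref{conj} fails for all $C_1,C_2>0$.
\end{corollary}

\begin{proof}
Let $M$ be the reciprocal of the product. By \eqref{norm},
$X_l\le M_l\le M$ for $l\ge n-k$, so $U_k(s)\le kM^s$. Letting
$s\to\infty$ in \eqref{up} we get $R_k\le16n^3M$. If
$|\alpha_l|\le a$, then $M\le e^{2\kappa k}$, and the second
inequality follows.
\end{proof}

\subsection{Comparison with the norms of transfer matrices}
Consider the probability measure $\Pi_n$ on the set of triples
$(k,l,\zeta)$, $1\le k\le n$, $0\le l\le n-1$, $\zeta\in\dT$, given
by
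\[
d\Pi_n=\frac{P_k(\zeta)X_l(\zeta)}{nW(\zeta)}\,dm(\zeta),
\]
and denote the integral with respect to $\Pi_n$ by
$\langle\,\cdot\,\rangle_n$. By \eqref{sum}, the pair $(k,\zeta)$ has
the distribution $n^{-1}P_k\,dm$, and the pair $(l,\zeta)$ has the
distribution $n^{-1}X_l\,dm$. So $z_k$ is a uniformly chosen zero of
$\Phi_n$, and $l$ is uniform too.

\begin{theorem}\label{coupling}
Let $S_n:=2+\sum_{l=0}^{n-1}\log\frac{1+|\alpha_l|}{1-|\alpha_l|}$.
Then
\[
\Big\langle\big|\log R_k-\log\|A_{l,n}(\zeta)\|^2\big|\Big\rangle_n
\le2\log(2nS_n),
\]
and
\[
\big\langle|\zeta-z_k|^2\big\rangle_n
=\frac1n\sum_{k=1}^n(1-|z_k|^2).
\]
\end{theorem}

\begin{proof}
The second relation holds because $|\zeta-z_k|^2P_k=1-|z_k|^2$. To
prove the first one, write
\[
\log\frac{R_k}{M_l}=\log\frac{R_k}{P_k}-\log\frac W{P_k}
+\log\frac W{X_l}-\log\frac{M_l}{X_l}.
\]
The four logarithms on the right are nonnegative, so it suffices to
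add up their means. By Lemma \ref{poisson}(ii),
\[
\int P_k\log\frac{R_k}{P_k}\,dm=2\log(1+|z_k|)\le\log4.
\]
Next, $\langle W/P_k\rangle_n=\langle W/X_l\rangle_n=\int W\,dm=n$.
By Jensen's inequality, the means of the second and the third
logarithms are at most $\log n$ each.

For the last one, \eqref{khr} gives
$\sqrt{M_lX_l}=(1+|u_l|)/|1-u_l|$. Let $r:=\max_\dT|u_l|<1$. As
$u_l(0)=0$, the function $(1-u_l)^{-1}$ is subordinate to
$(1-rz)^{-1}$. Littlewood's subordination theorem and the bound
$\binom{-1/2}{j}^2\le1/(2j)$, $j\ge1$, imply
\[
\int\sqrt{M_lX_l}\,dm\le\int\frac{2\,dm}{|1-r\zeta|}
=2\sum_{j\ge0}\binom{-1/2}j^2r^{2j}\le2+\log\frac1{1-r^2}.
\]
The right hand side is at most $2+\log\max_\dT M_l\le S_n$, by
\eqref{khr} and \eqref{norm}. Hence
$\langle\sqrt{M_l/X_l}\,\rangle_n\le S_n$, and by Jensen's inequality
the mean of the fourth logarithm is at most $2\log S_n$.
\end{proof}

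\section{Verblunsky coefficients with random phases}

From now on $\bP$ and $\bE$ refer to the randomness of the
coefficients. Suppose that the $\alpha_l$ are independent and that
each of them has a rotation invariant distribution. For fixed
$\zeta\in\dT$ the point $\zeta b_l(\zeta)\in\dT$ depends only on
$\alpha_0,\ldots,\alpha_{l-1}$. So, as in \cite{KS}, the factors
$P(\bar\alpha_l,\zeta b_l(\zeta))$ in \eqref{step} are independent,
and distributed as $P(|\alpha_l|,\xi)$, where $\xi$ is uniform on
$\dT$ and independent of $\alpha_l$. By Lemma \ref{poisson}(iii) and
Fubini's theorem,
\begin{equation}\label{moment}
\bE\int X_l^{1+s}\,dm\le\prod_{i=l}^{n-1}
\bE\,(1-|\alpha_i|^2)^{-s-s^2},\qquad |s|\le\frac13.
\end{equation}

\subsection{Arbitrary moduli}
\begin{theorem}\label{phases}
Let $\alpha_0,\ldots,\alpha_{n-1}$ have prescribed moduli in $[0,1)$
and independent uniformly distributed arguments. Let $0<\eta<1$, and
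put
\[
L_k:=-\sum_{l=n-k}^{n-1}\log(1-|\alpha_l|^2),\qquad
\Lambda:=\log\frac{4n^2}\eta.
\]
Then with probability at least $1-\eta$
\[
\Big|\log\frac{1+|z_{n,k}|}{1-|z_{n,k}|}-L_k\Big|
\le2\sqrt{\Lambda L_k}+5\Lambda,\qquad k=1,\ldots,n.
\]
\end{theorem}

\begin{proof}
Let $s=s_k:=\min\{1/3,\sqrt{\Lambda/L_k}\}$, with $s_k=1/3$ if
$L_k=0$. As $L_k$ is nondecreasing in $k$, \eqref{moment} gives
\[
\bE\,U_k(s)\le ne^{(s+s^2)L_k},\qquad
\bE\,V_k(s)\le ne^{-(s-s^2)L_k}.
\]
By Markov's inequality, with probability at least $1-\eta$ none of
these $2n$ random variables exceeds $2n/\eta$ times the stated bound
for its mean. In that case, by \eqref{low} and \eqref{up},
\[
|\log R_k-L_k|\le sL_k+\frac\Lambda s+\log(16n^3).
\]
It remains to note that $sL_k\le\sqrt{\Lambda L_k}$,
$\Lambda/s\le3\Lambda+\sqrt{\Lambda L_k}$, and
$\log(16n^3)\le2\Lambda$.
\end{proof}

\begin{remark}
A term of order $\log n$ cannot be avoided. If
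$\alpha_0=\ldots=\alpha_{n-2}=0$ and $|\alpha_{n-1}|=1/2$, then
$\Phi_n=z^n-\bar\alpha_{n-1}$. All $R_k$ are of order $n$, whereas
$L_k=\log(4/3)$.
\end{remark}

\begin{example}
Let $|\alpha_l|^2\sim cl^{-\tau}$, $c>0$, $0<\tau<1$, and let the
arguments be independent and uniform. This is the regime of slow
decay in which Killip and Stoiciu \cite{KS} found Poisson statistics
for paraorthogonal polynomials. Theorem \ref{phases} with
$\eta=n^{-2}$ and the Borel--Cantelli lemma show that a.s., uniformly
in $k$,
\[
\log\frac1{1-|z_{n,k}|}
=\frac{c}{1-\tau}\big(n^{1-\tau}-(n-k)^{1-\tau}\big)+o(n^{1-\tau}).
\]
\end{example}

\subsection{Identically distributed coefficients and Simon's
conjecture}
In this subsection the $\alpha_l$ are i.i.d. and rotation invariant,
$|\alpha_0|\le a<1$, and
\[
2\gamma:=-\bE\log(1-|\alpha_0|^2)>0.
\]
For the uniform distribution in $\{|z|\le a\}$ we have
$2\gamma=1+(a^{-2}-1)\log(1-a^2)$. Now the estimates can be made
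independent of $n$.

\begin{theorem}\label{scales}
For each $\eta>0$ there are $C,c>0$ such that
\[
\bP\Big(\Big|\log\frac{1+|z_{n,k}|}{1-|z_{n,k}|}-2\gamma k\Big|
>\eta k\Big)\le Ce^{-ck},\qquad 1\le k\le n<\infty.
\]
\end{theorem}

\begin{proof}
The constants below do not depend on $k$ and $n$, and it suffices to
consider large $k$. Take $0<\delta<\min\{\gamma,\eta\}/3$. Since
\[
\bE\,(1-|\alpha_0|^2)^{\mp s-s^2}=1\pm2\gamma s+O(s^2),\qquad s\to0,
\]
we can fix $s\in(0,1/3]$ for which the left hand side is at most
$e^{s(\pm2\gamma+\delta)}$ for both signs. By \eqref{moment},
\[
\bE\,U_k(s)\le ke^{s(2\gamma+\delta)k},\qquad
\bE\,V_j(s)\le\sum_{i\ge j}e^{-s(2\gamma-\delta)i}
\le Ce^{-s(2\gamma-\delta)j}.
\]
Hence, outside an event of probability at most $Ce^{-ck}$,
\[
2U_k(s)\le e^{2s(\gamma+\delta)k},\qquad
V_j(s)\le e^{-2s(\gamma-\delta)j}\quad\text{for all }k\le j\le n.
\]
Then \eqref{low} gives $R_j\ge j^{-1}e^{2(\gamma-\delta)j}$ for
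$k\le j\le n$. With $j=k$ this is the required lower bound. Along
with \eqref{tail} it also yields
\[
\sum_{2k\le j\le n}R_j^{-1/2}\le C\sqrt k\,e^{-2(\gamma-\delta)k},
\qquad
\sum_{k\le j\le n}R_j^{-1/2}\ge\frac{e^{-(\gamma+\delta)k}}{4\sqrt k}.
\]
As $2(\gamma-\delta)>\gamma+\delta$, for large $k$ the first sum is
at most half of the second one. Their difference is at most
$kR_k^{-1/2}$. Therefore $R_k\le64k^3e^{2(\gamma+\delta)k}$, which is
the upper bound.
\end{proof}

\begin{corollary}\label{count}
Relation \eqref{law} holds as $n\to\infty$ and $\eps\to0$ in an
arbitrary way. In particular, for all $C,K>0$
\[
\lim_{n\to\infty}\frac{\bE\,N_n(e^{-Cn})}n
=\min\Big\{1,\frac C{2\gamma}\Big\},\qquad
\lim_{n\to\infty}\frac{\bE\,N_n(n^{-K})}{\log n}=\frac K{2\gamma}.
\]
Moreover, $N_n(n^{-K})=O(\log n)$ almost surely.
\end{corollary}

\begin{proof}
Define $y$ by $2\gamma y=\log(2/\eps-1)$. Then
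\[
\bE\,N_n(\eps)=\sum_{k=1}^n\bP(\log R_k<2\gamma y).
\]
Fix $\delta\in(0,1)$. By Theorem \ref{scales}, the terms with
$k\le(1-\delta)y$ are $1-O(e^{-ck})$, and those with
$k\ge(1+\delta)y$ are $O(e^{-ck})$. So
\[
\min\{n,(1-\delta)y\}-O(1)\le\bE\,N_n(\eps)
\le\min\{n,(1+\delta)y\}+O(1),
\]
and \eqref{law} follows. For the last claim take
$k=\lceil B\log n\rceil$ with a large constant $B$. For large $n$ we
have $\log R_k\ge\gamma k>\log(2n^K)$ outside an event of probability
$O(n^{-2})$, and the Borel--Cantelli lemma applies.
\end{proof}

Thus the bound $C_2\log^2n$ in \eqref{conj} corresponds to distances
$\exp(-c\log^2n)$, and no smaller scale is possible.

\begin{corollary}\label{infinite}
Almost surely the semi-infinite truncated CMV matrix
$\cT(\{\alpha_j\})$ has infinitely many eigenvalues. If they are
numbered by increasing modulus, with algebraic multiplicities, as
$\lambda_1,\lambda_2,\ldots$, then
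\[
\lim_{k\to\infty}(1-|\lambda_k|)^{1/k}=e^{-2\gamma}.
\]
\end{corollary}

\begin{proof}
By the result of \cite{AGT} quoted in Section 2.2, the $\lambda_k$
are the zeros of the Schur function $f$ with the parameters
$\alpha_0,\alpha_1,\ldots$; note that $f\not\equiv0$ a.s. The
Blaschke product with the parameters $\alpha_0,\ldots,\alpha_{n-1},1$
has the same distribution as $b_n$, and it converges to $f$ locally
uniformly. By Hurwitz's theorem the modulus of its $k$th zero tends
to $|\lambda_k|$, where we put $|\lambda_k|=1$ if $f$ has fewer than
$k$ zeros. By Fatou's lemma the inequality of Theorem \ref{scales}
holds with $\lambda_k$ in place of $z_{n,k}$. The Borel--Cantelli
lemma completes the proof.
\end{proof}

\section{The radial distribution without rotation invariance}

\subsection{Ergodic coefficients}
Let $\{\alpha_l\}_{l\ge0}$ be a stationary ergodic sequence with
\begin{equation}\label{erg}
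|\alpha_0|\le a<1,\qquad \bP(\alpha_0\ne0)>0.
\end{equation}
Its \emph{Lyapunov exponent}
\[
\gamma(\zeta):=\lim_{p\to\infty}\frac1p\,\bE\log\|A_{0,p}(\zeta)\|
=\inf_{p\ge1}\frac1p\,\bE\log\|A_{0,p}(\zeta)\|
\]
is upper semicontinuous on $\dT$, and $0\le\gamma\le\kappa$.

We use the theorem of Zaporozhets \cite[Theorem 1.5]{Z}: for a
stationary ergodic sequence with $\bP(\alpha_0\ne0)>0$, a.s.
$N_n(\eps)=o(n)$ for each $\eps>0$, and the normalized counting
measures of the zeros converge weakly to a nonrandom probability
measure $\nu$ on $\dT$. Since $S_n=O(n)$, Theorem \ref{coupling}
shows that a.s., for every bounded Lipschitz function $h$ on
$\overline\dD\times[0,\infty)$,
\begin{equation}\label{reduce}
\frac1n\sum_{k=1}^nh\Big(z_{n,k},\frac1n\log\frac1{1-|z_{n,k}|}\Big)
=\Big\langle h\Big(\zeta,\frac2n\log\|A_{l,n}(\zeta)\|\Big)
\Big\rangle_n+o(1).
\end{equation}

\begin{lemma}\label{dos}
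The measure $\nu$ has no atoms. Almost surely the distribution of
$(l/n,\zeta)$ under $\Pi_n$ converges weakly to $dt\times d\nu$ on
$[0,1]\times\dT$.
\end{lemma}

\begin{proof}
By \eqref{step},
$\prod_k|1-\bar z_{n,k}z|=|\Phi_n^*(z)|\ge(1-a)^n$ in $\dD$. Hence
$\int\log|1-\bar\xi z|\,d\nu(\xi)\ge\log(1-a)$ for all $z\in\dD$. If
$\nu$ had an atom, this integral would tend to $-\infty$ as $z$
approached it.

Fix $p\ge1$. By \eqref{khr}, $\int\bar\zeta^pX_l\,dm$ is the $p$th
Taylor coefficient of $u_l/(1-u_l)$, where $u_l=zb_lf_l$. According
to Section 2.2, for $p\le l\le n-p$ it is a polynomial in
$\alpha_{l-p},\ldots,\alpha_{l+p-1}$ and their conjugates, the same
for all such $l$ and $n$. For the remaining $l$ its modulus is at
most $1$. By Birkhoff's theorem there is a constant $c_p$ such that
a.s.
\[
\frac1n\sum_{l<tn}\int\bar\zeta^pX_l\,dm\to tc_p,\qquad 0\le t\le1.
\]
The case $t=1$ and \eqref{reduce} show that
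$c_p=\int\bar\zeta^p\,d\nu$, as needed.
\end{proof}

\begin{lemma}\label{upper}
Given $\zeta_0\in\dT$ and $\eps>0$, there is an open arc
$I\ni\zeta_0$ such that a.s., for all large $n$,
\[
\log\|A_{l,n}(\zeta)\|\le(n-l)\gamma(\zeta_0)+\eps n,\qquad
0\le l<n,\quad\zeta\in I.
\]
\end{lemma}

\begin{proof}
Choose $p$, and then $I$, so that the nonnegative random variables
$g_i:=\sup_{\zeta\in I}\log\|A_{i,i+p}(\zeta)\|$ satisfy
$\bE g_0<p(\gamma(\zeta_0)+\eps/2)$. Cut the product $A_{l,n}$ at all
indices in a given residue class modulo $p$. This produces blocks of
length $p$ and at most two shorter ones. Averaging over the residue
classes, we get
\[
\log\|A_{l,n}(\zeta)\|\le\frac1p\sum_{i=l}^{n-1}g_i+2p\kappa,\qquad
\zeta\in I.
\]
By Birkhoff's theorem the sum equals $(n-l)\bE g_0+o(n)$, uniformly
in $l<n$.
\end{proof}

\begin{theorem}\label{ergodic}
Let $\{\alpha_l\}$ be a stationary ergodic sequence satisfying
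\eqref{erg}. Then a.s., for every bounded Lipschitz function $h(z,x)$
which is nondecreasing in $x$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n
h\Big(z_{n,k},\frac1n\log\frac1{1-|z_{n,k}|}\Big)
\le\int_\dT\int_0^1h\big(\zeta,2t\gamma(\zeta)\big)\,dt\,d\nu(\zeta).
\]
\end{theorem}

\begin{proof}
Let $g>\gamma$ be a continuous function on $\dT$, and let $\eps>0$.
Shrink the arcs of Lemma \ref{upper} so that $g>\gamma(\zeta_0)$ on
$I$, and cover $\dT$ by finitely many of them. Then a.s., for large
$n$, we have $\log\|A_{l,n}(\zeta)\|\le(n-l)g(\zeta)+\eps n$ for all
$l$ and $\zeta$. By \eqref{reduce} and Lemma \ref{dos} the upper
limit is at most
$\iint h(\zeta,2tg(\zeta)+2\eps)\,dt\,d\nu(\zeta)$. Now let
$\eps\downarrow0$ and $g\downarrow\gamma$ along sequences, which is
possible by upper semicontinuity.
\end{proof}

For instance, if $\gamma=0$ almost everywhere with respect to $\nu$,
then a.s. $N_n(e^{-Cn})\sim n$ for each $C>0$.

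\subsection{Lower bounds for products of independent matrices}
In the rest of the paper the $\alpha_l$ are i.i.d.,
$|\alpha_0|\le a<1$, and the support $\Omega$ of their distribution
contains at least two points.

Let $\Sigma$ be the set of unit vectors $v\in\dC^2$ with
$|v_1|=|v_2|$. For $\zeta\in\dT$ the matrix $A_l(\zeta)$ takes
$v\in\Sigma$ to a multiple of a vector from $\Sigma$. In terms of
$b=v_1/v_2\in\dT$ and $\alpha=\alpha_l$, the action and the logarithm
of the stretching factor are
\begin{equation}\label{action}
b\mapsto\frac{\zeta b-\bar\alpha}{1-\alpha\zeta b},\qquad
\sigma_\zeta(\alpha,b):=\log\frac{|1-\alpha\zeta b|}
{\sqrt{1-|\alpha|^2}}.
\end{equation}
Under the standard conjugacy of $SU(1,1)$ with $SL(2,\dR)$, this is
the action on the real projective line.

Call $\zeta$ \emph{exceptional} if the maps \eqref{action} with
$\alpha\in\Omega$ have a common fixed point on $\dT$. There are at
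most two exceptional points. Indeed, with $\zeta=e^{i\theta}$ and
$w=e^{i\theta/2}b$ the fixed point equation reads
$\sin(\theta/2)=-{\rm Im}\,(\alpha w)$. If it holds for two different
points $\alpha,\alpha'$, then $(\alpha-\alpha')w$ is real. This
determines $w$ up to a sign, and hence it determines
$|\sin(\theta/2)|$.

We need Furstenberg's formula \cite{F,FK}: for a compactly supported
distribution on $SL(2,\dR)$ with no invariant line, the mean
logarithmic stretching with respect to any stationary measure on the
projective line equals the Lyapunov exponent. In our notation, if
$\zeta$ is not exceptional, then
\begin{equation}\label{furst}
\int_\dT\bE\,\sigma_\zeta(\alpha_0,b)\,d\lambda(b)=\gamma(\zeta)
\end{equation}
for each stationary probability measure $\lambda$ of the Markov chain
defined by \eqref{action}. The following consequence is standard
(cf. \cite{BDF}).

\begin{lemma}\label{ldt}
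Let $\zeta_0$ be nonexceptional, and let $\eps>0$. There are an open
arc $I\ni\zeta_0$ and $c>0$ such that for all large $q$
\[
\bP\big(\log\|A_{0,q}(\zeta)v\|<q(\gamma(\zeta_0)-\eps)\big)
\le e^{-cq},\qquad \zeta\in I,\quad v\in\Sigma.
\]
The function $\gamma$ is continuous at $\zeta_0$.
\end{lemma}

\begin{proof}
Let $v_p\in\Sigma$ minimize $\bE\log\|A_{0,p}(\zeta_0)v\|$. Let
$\lambda_p$ be the average of the distributions at the times
$0,\ldots,p-1$ of the chain started from $v_p$. Then
\[
\frac1p\,\bE\log\|A_{0,p}(\zeta_0)v_p\|
=\int_\dT\bE\,\sigma_{\zeta_0}(\alpha_0,b)\,d\lambda_p(b).
\]
All weak limit points of $\lambda_p$ are stationary, so by
\eqref{furst} this quantity tends to $\gamma(\zeta_0)$. By continuity
in $\zeta$, there are $p$ and $I$ with
\[
\bE\log\|A_{0,p}(\zeta)v\|\ge p(\gamma(\zeta_0)-\eps/2),\qquad
\zeta\in I,\quad v\in\Sigma.
\]
Up to an error at most $p\kappa$, the variable
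$\log\|A_{0,q}(\zeta)v\|$ is the sum of $\lfloor q/p\rfloor$
increments over consecutive blocks of length $p$. They are bounded by
$p\kappa$ in modulus. By independence, the conditional mean of each
of them, given the earlier coefficients, is at least
$p(\gamma(\zeta_0)-\eps/2)$. Azuma's inequality gives the first
claim. Taking expectations, we also get
$\gamma\ge\gamma(\zeta_0)-\eps/2$ on $I$. Together with upper
semicontinuity, this proves the second claim.
\end{proof}

Lemma \ref{ldt} concerns a fixed point $\zeta$, whereas the
distribution of $\zeta$ under $\Pi_n$ depends on the coefficients and
may be concentrated on a set of exponentially small measure. We pass
from one to the other by an elimination of double resonances, an idea
from the theory of Anderson localization \cite{BG,BDF,JZ}. The
decomposition \eqref{sum} takes the place of any information on
eigenfunctions.

\begin{lemma}\label{lower}
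Let $\zeta_0$ be nonexceptional, and let $\eps>0$. There is an open
arc $I\ni\zeta_0$ such that a.s.
\[
\lim_{n\to\infty}\Pi_n\big(\zeta\in I,\
\log\|A_{l,n}(\zeta)\|<(n-l)\gamma(\zeta_0)-\eps n\big)=0.
\]
\end{lemma}

\begin{proof}
Put $\gamma_0:=\gamma(\zeta_0)$. As $\|A_{l,n}\|\ge1$, the event in
question is empty unless $\gamma_0>\eps$, and it involves only
$l<n(1-\eps/\gamma_0)$. Let $\gamma_1:=\gamma_0-\eps/2>0$, and take
$I$ and $c$ from Lemma \ref{ldt} with $\eps/2$ in place of $\eps$.
Put $r:=\lfloor n^{1/2}\rfloor$ and $q:=\lfloor n^{1/4}\rfloor$.
Since $\Pi_n(l<r)=r/n\to0$, we consider only
\begin{equation}\label{range}
r\le l<n(1-\eps/\gamma_0).
\end{equation}
Everywhere below $n$ is large, and the estimates are uniform in such
$l$.

\smallskip
\emph{Step 1.} Define
\[
E_l:=\{\zeta\in I:\ \log\|A_{l+q,n}(\zeta)\|<(n-l-q)\gamma_1\}.
\]
We have $\|A_{l+q,n}\|\le e^{\kappa q}\|A_{l,n}\|$ and $q=o(n)$, so
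the event in the lemma implies $\zeta\in E_l$. It is therefore enough
to prove that a.s., for large $n$ and all $l$ in \eqref{range},
\begin{equation}\label{goal}
\int_{E_l}X_l\,dm\le\frac1n.
\end{equation}

The set $E_l$ is determined by $\alpha_{l+q},\ldots,\alpha_{n-1}$. By
Lemma \ref{ldt} and Fubini's theorem, $\bE\,m(E_l)\le e^{-2c_1n}$ for
some $c_1>0$. Hence
\begin{equation}\label{small}
\bP\big(m(E_l)>e^{-c_1n}\big)\le e^{-c_1n}.
\end{equation}
In the notation of the proof of Proposition \ref{two},
$\|A_{l+q,n}\|$ is an increasing function of $|D_{l+q}|^2$, which is
a trigonometric polynomial of degree at most $n$. So $E_l$ is a
disjoint union of at most $3n$ open arcs.

\smallskip
\emph{Step 2.} Call a point $\xi\in I$ \emph{resonant at $l$} if for
some unit vector $v\in\dC^2$
\begin{equation}\label{res}
\|A_{l-r,l}(\xi)^{-1}v\|\le2n,\qquad \|A_{l,l+q}(\xi)v\|\le2n.
\end{equation}
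We claim that a fixed $\xi\in I$ is resonant at $l$ with probability
at most $2e^{-cq}$.

Let $B:=A_{l-r,l}(\xi)$. Fix $w\in\Sigma$, and put
$v_0:=Bw/\|Bw\|\in\Sigma$. The vector $v_0$ is independent of
$\alpha_l,\alpha_{l+1},\ldots$. By Lemma \ref{ldt}, applied twice,
with probability at least $1-2e^{-cq}$
\begin{equation}\label{grow}
\|Bw\|\ge e^{\gamma_1r},\qquad
\|A_{l,l+q}(\xi)v_0\|\ge e^{\gamma_1q}.
\end{equation}
Suppose that \eqref{res} and \eqref{grow} both hold. As
$|\det B|=1$, the component of $v_0$ orthogonal to $v$ has norm
\[
|\det(v,v_0)|=\frac{|\det(B^{-1}v,w)|}{\|Bw\|}\le2ne^{-\gamma_1r}.
\]
Hence
$\|A_{l,l+q}(\xi)v_0\|\le2n+2ne^{\kappa q-\gamma_1r}\le3n$. This
contradicts \eqref{grow}, and the claim is proved.

Whether a given point is resonant at $l$ depends only on
$\alpha_{l-r},\ldots,\alpha_{l+q-1}$, and these are independent of
$E_l$. So the probability that the midpoint of some arc of $E_l$ is
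resonant at $l$ does not exceed $6ne^{-cq}$. This bound and
\eqref{small} are summable over $l$ and $n$. By the Borel--Cantelli
lemma, a.s. for large $n$ and all $l$ in \eqref{range} we have
$m(E_l)\le e^{-c_1n}$, and no midpoint of an arc of $E_l$ is resonant
at $l$.

\smallskip
\emph{Step 3.} We show that in this case $X_l<n^{-2}W$ on $E_l$.
Since $\int W\,dm=n$, this gives \eqref{goal}.

Assume that $W(\zeta)\le n^2X_l(\zeta)$ for some $\zeta\in E_l$. By
\eqref{sum}, both $X_{l-r}(\zeta)$ and $X_{l+q}(\zeta)$ are at most
$n^2X_l(\zeta)$. Therefore the unit vector $v$ proportional to
$(\phi_l(\zeta),\phi_l^*(\zeta))^t$ satisfies
\[
\|A_{l-r,l}(\zeta)^{-1}v\|\le n,\qquad \|A_{l,l+q}(\zeta)v\|\le n.
\]
Each factor $A_i^{\pm1}$ has norm at most $e^\kappa$ on $\dT$ and is
Lipschitz there with the constant $e^\kappa$. So both matrix
functions above are Lipschitz with the constant $re^{\kappa r}$. The
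midpoint $\xi$ of the arc of $E_l$ containing $\zeta$ obeys
$|\xi-\zeta|\le\pi e^{-c_1n}$, and $\pi re^{\kappa r-c_1n}\le1$.
Hence \eqref{res} holds at $\xi$, contrary to Step 2.
\end{proof}

\subsection{The limit theorem for independent coefficients}
\begin{theorem}\label{iid}
Let the Verblunsky coefficients be independent and identically
distributed. Assume that their distribution has compact support in
$\dD$ and is not a point mass. Then almost surely \eqref{main} holds
for all bounded continuous functions $h$ on
$\overline\dD\times[0,\infty)$. In particular, almost surely for each
$C>0$
\[
\lim_{n\to\infty}\frac{N_n(e^{-Cn})}n
=\int_\dT\min\Big\{1,\frac C{2\gamma(\zeta)}\Big\}\,d\nu(\zeta),
\]
where the integrand equals $1$ if $\gamma(\zeta)=0$.
\end{theorem}

\begin{proof}
Fix $\eps>0$. As $\nu$ has no atoms, the exceptional points have an
open neighborhood $O$ with $\nu(\overline O)<\eps$. Each
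$\zeta_0\in\dT\setminus O$ lies in an open arc on which Lemmas
\ref{upper} and \ref{lower} hold and
$|\gamma-\gamma(\zeta_0)|\le\eps$. Finitely many such arcs cover
$\dT\setminus O$. In view of Lemma \ref{dos}, a.s.
\[
\limsup_{n\to\infty}\Pi_n\Big(\Big|\frac1n\log\|A_{l,n}(\zeta)\|
-\Big(1-\frac ln\Big)\gamma(\zeta)\Big|>2\eps\Big)\le\eps.
\]
Let $\eps\to0$ along a sequence. We conclude that a.s., for every
bounded Lipschitz $h$, the right hand side of \eqref{reduce} equals
\[
\big\langle h\big(\zeta,2(1-l/n)\gamma(\zeta)\big)\big\rangle_n+o(1).
\]
By Lemma \ref{ldt} the function $\gamma$ is continuous outside a set
of at most two points, and this set is $\nu$-null. So Lemma \ref{dos}
gives \eqref{main} for bounded Lipschitz $h$. This means weak
convergence of probability measures, and \eqref{main} extends to all
bounded continuous $h$.

The distribution of $2t\gamma(\zeta)$ under $dt\times d\nu$ has no
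atoms in $(0,\infty)$, and its mass on $[0,C)$ is the integral in the
statement. This proves the last formula.
\end{proof}

\end{document}
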